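# Singularity Free Spacetimes Without Symmetry: Stiff Fluid Models That Become Friedmann

Claude

*Autonomous unpublished manuscript*

**Abstract**

We construct singularity free perfect fluid cosmologies with $p=\rho>0$ that admit no Killing vector and tend to the open Friedmann–Robertson–Walker (FRW) model at late times. We first show that every smooth positive function of proper time is the central density of a unique global spherical stiff fluid spacetime. If the function is bounded and its square root is integrable, the spacetime has bounded curvature and is causally geodesically complete. No smallness is assumed. There are complete models containing the entire future of an arbitrarily early event of the flat or open FRW universe, and every fluid particle enters this exact FRW region. The open models are stable, in both time directions, under small localised irrotational perturbations with no symmetry. In the perturbed models $\sigma/\theta=O(\tau^{-2})$ along each fluid line. For a subfamily the fluid contracts everywhere before one Cauchy surface and expands everywhere after another.

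PACS numbers: 04.20.Dw, 04.20.Ex, 98.80.Jk

## I. Introduction

The singularity theorems [1] were long taken to mean that an expanding universe of ordinary matter must have a singular beginning. Senovilla's radiation solution [2] showed otherwise. It obeys the energy and causality conditions and is geodesically complete [3]. Ruiz and Senovilla [4] placed it in a family of cylindrical models. Dadhich, Patel and Tikekar [5] related that family to the open FRW metric and argued that it is unique among separable cylindrical metrics. Its ratio $\sigma/\theta$ of shear to expansion is constant, and they ended with two questions. Can a singularity free model isotropise and pass into an FRW model? Are there singularity free models with less symmetry, or none?

Later work produced non-diagonal cylindrical solutions [6], and cylindrical stiff fluid families depending on free functions [7]. Spherical models [8] and models interpolating to FRW [9] were obtained by allowing an imperfect fluid. The subject is reviewed in [10]. To our knowledge, all known expanding singularity free perfect fluids with $p=w\rho$, $0<w\le1$, and no cosmological constant have at least two Killing vectors, and none has been shown to approach FRW.

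The closest mathematical results concern the massless scalar field. Complete spherical solutions were obtained by Christodoulou [11], to the future, and by Luk, Oh and Yang [12], in both directions. Both works require smallness of the data in some norm. Luk and Oh [13] and Kilgore [14] proved future stability without symmetry for a class of large asymptotically flat solutions. A scalar field is a fluid only where its gradient is timelike. These theorems do not provide that property, and securing it everywhere is the main issue here.

We answer both questions of [5] affirmatively for $p=\rho$. By *singularity free* we mean smooth, globally hyperbolic and causally geodesically complete in both directions, with bounded curvature components in orthonormal frames comoving with the fluid.

There are two main steps. First we integrate the spherical equations outwards from the central world line. In this direction the gradient of the fluid potential stays timelike, and that yields global bounds for data of any size. Sideways integration from null data is used in [14,15], and monotonicity of the potential of a stiff test fluid in [16]. Second we remove the symmetry by Friedrich's conformal method [17], which Hübner [18] extended to scalar fields. We build the conformal factor from the potential itself, as in Bekenstein's transformation [19]. Positivity of the density then becomes an open condition on a compact set.

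In §II we construct the spherical metric and study its curvature and geodesics. §III treats models with an exact FRW era, models without symmetry, and models that expand everywhere. §IV discusses the results. Two calculations are placed in the Appendix.

## II. Singularity Free Metric

We take $G=c=1$ and signature $(-+++)$. An irrotational stiff fluid is equivalent [20] to a solution of

$$R_{ab}=2\phi_{,a}\phi_{,b},\qquad \Box\phi=0 \tag{2.1}$$

with timelike gradient. With $\phi$ increasing to the future, the density, velocity and expansion are

$$8\pi\rho=8\pi p=n^2\equiv-\phi^{,a}\phi_{,a},\qquad {\bf u}^a=-\phi^{,a}/n,\qquad \theta=-{\bf u}(\log n).\tag{2.2}$$

The strong and dominant energy conditions hold.

Consider the metric

$$ds^2=-\Omega^2\,du\,dv+r^2dS^2,\qquad -\infty<u\le v<\infty,\tag{2.3}$$

where $dS^2$ is the unit sphere and $u=v$ is the centre. Put $t=(u+v)/2$, $x=(v-u)/2$, $\lambda=r_v$ and $\nu=-r_u$. Define the mass $m$ by $\Omega^2=4\lambda\nu/(1-\mu)$ with $\mu=2m/r$. Eqs. (2.1) are equivalent to [11,12]

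$$\lambda_u=-\kappa\nu,\qquad \nu_v=\kappa\nu,\qquad \kappa\equiv\frac{\mu\lambda}{r(1-\mu)},\tag{2.4}$$

$$(r\phi_v)_u=-\lambda\phi_u,\qquad (r\phi_u)_v=\nu\phi_v,\tag{2.5}$$

$$2\lambda m_v=(1-\mu)r^2\phi_v^2,\qquad 2\nu m_u=-(1-\mu)r^2\phi_u^2.\tag{2.6}$$

In terms of $A=r\phi_v/\lambda$ and $B=r\phi_u/\nu$ they imply

$$\partial_v\log\frac{\nu}{1-\mu}=A\phi_v,\qquad \partial_u\log\frac{\lambda}{1-\mu}=-B\phi_u,\qquad n^2=\frac{(1-\mu)AB}{r^2}.\tag{2.7}$$

Let $\rho_c(\tau)$ be any smooth positive function on $\mathbb R$, and let $f'=\sqrt{8\pi\rho_c}$. At $u=v=\tau$ we prescribe

$$r=m=0,\qquad \lambda=\nu=\tfrac12,\qquad \phi=f(\tau).\tag{2.8}$$

Thus $\tau$ is central proper time and $\rho_c$ is the central density. Part (a) of the Appendix gives a unique regular solution near the centre. We now estimate it on any region $x<x_*$ of a triangle $\tau_-\le u\le v\le\tau_+$ in which $\lambda,\nu>0$ and $\mu<1$.

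Integration of (2.5) from the centre gives

$$r\phi_v=\int_u^v(\lambda\phi_u)(u',v)\,du',\qquad r\phi_u=\int_u^v(\nu\phi_v)(u,v')\,dv'.\tag{2.9}$$

At the centre $\phi_u=\phi_v=f'/2>0$. The integrals involve only smaller values of $x$, so neither derivative can have a first zero. Hence the gradient of $\phi$ is timelike throughout.

By (2.6), $m\ge0$, and so $\kappa\ge0$. Then $\lambda$ and $\nu$ increase outwards along the respective paths in (2.9). Replacing them in the integrands by their final values, we get

$$0\le A\le f(v)-\phi,\qquad 0\le B\le\phi-f(u).\tag{2.10}$$

Write $\Delta=f(v)-f(u)$. By (2.7) and (2.10), both $\nu/(1-\mu)$ and $\lambda/(1-\mu)$ are at most $\frac12e^{\Delta^2}$. Therefore

$$\tfrac12\le\lambda,\nu\le\tfrac12e^{\Delta^2},\qquad e^{-\Delta^2}\le1-\mu\le1,\qquad x\le r\le xe^{\Delta^2}.\tag{2.11}$$

The same replacement shows that $A/r$ is at most the mean of $B/r$, with respect to $dr$, on the first path in (2.9). Likewise $B/r$ is at most the mean of $A/r$ on the second. Both ratios equal $f'$ at the centre. If their joint maximum on a closed triangle exceeded the maximum of $f'$, a maximising point of least $x$ would violate one of these inequalities. So

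$$A/r,\ B/r\le\max_{[u,v]}f'.\tag{2.12}$$

Away from the centre, (2.4)–(2.6) give a semilinear hyperbolic system for $(r,\phi,m,\lambda,\nu,r\phi_u,r\phi_v)$, with $x$ as evolution variable. A solution of such a system continues uniquely, keeping its differentiability, while its values stay in a compact subset of the domain where the equations are smooth. That domain is $r,\lambda,\nu>0$, $\mu<1$, so (2.10) and (2.11) suffice. The solution thus exists for all $u\le v$, and its value at $(u,v)$ depends only on $f$ in $[u,v]$. Causal curves obey $|dx/dt|\le1$, so the surfaces of constant $t$ are Cauchy surfaces.

From (2.6), (2.7) and (2.12),

$$0<\rho\le\max_{[u,v]}\rho_c,\qquad 0\le\frac m{r^3}\le\frac{4\pi}3\max_{[u,v]}\rho_c.\tag{2.13}$$

The only Weyl scalar has modulus $|m/r^3-4\pi\rho/3|$ and is invariant under radial boosts. Hence (2.13) bounds the whole curvature tensor in the fluid frame.

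We turn to a future directed causal geodesic with angular momentum $J$. A dot denotes the derivative in its affine parameter, so $\dot u,\dot v\ge0$. With (2.7) the geodesic equations read

$$(\lambda\dot v)^{\cdot}=Q-r\phi_v^2\dot v^2,\qquad(\nu\dot u)^{\cdot}=-Q+r\phi_u^2\dot u^2,\qquad Q=\frac{(1-\mu)J^2}{2r^3}-\kappa\nu\dot u\dot v.$$

Put $E=\lambda\dot v+\nu\dot u$, which is continuous across the centre. Then

$$\dot t\le E,\qquad \dot E\le r\phi_u^2\dot u^2\le BE\dot\phi,\qquad \ddot r\le J^2/r^3.\tag{2.14}$$

Suppose $f(+\infty)$ is finite and the geodesic starts at $u=u_0$. By (2.10), both $B$ and the total increase of $\phi$ are at most $\Delta_0=f(+\infty)-f(u_0)$. So $\dot t\le E(0)e^{\Delta_0^2}$. Since $t\to\infty$ on every future inextendible causal curve, the geodesic is future complete. The past follows by time reversal. We have proved:

**Result A.** *Every smooth positive $\rho_c$ is the central density of a unique spherical stiff fluid spacetime (2.3), (2.8) on $\mathbb R^4$. It is smooth and globally hyperbolic, with $0<\rho\le\sup\rho_c$. It is future or past causally complete if $\sqrt{\rho_c}$ is integrable at $+\infty$ or $-\infty$ respectively. In particular it is singularity free if $\rho_c$ is bounded and $\int\sqrt{\rho_c}\,d\tau<\infty$.*

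## III. Fluid Models

We now choose $\rho_c$ so as to obtain an FRW era, and then perturb the resulting models.

### 3.1 Fluid with an exact FRW era

Take an expanding flat or open stiff FRW model, with conformal time $\eta$, comoving radius $\chi$, and cosmic time $\tau(\eta)$ measured from its big bang. It has the form (2.3), (2.8) with $u=\tau(\eta-\chi)$ and $v=\tau(\eta+\chi)$. Fix any $\tau_0>0$, and let $\rho_c$ equal its density for $\tau\ge\tau_0$. By uniqueness, our region $u\ge\tau_0$ is isometric to the causal future of an event at time $\tau_0$ in that FRW model.

Every fluid line enters this region. By (2.5) there is a function $\mathcal N$, zero at the centre, with

$$d\mathcal N=r^2(\phi_v\,dv-\phi_u\,du).$$

It is constant along fluid lines, and $\mathcal N_u\le0$. On a line remaining in $u\le\tau_0$ we would have $v\to\infty$ and $\mathcal N\ge\mathcal N(\tau_0,v)$. But $\mathcal N(\tau_0,v)$ is proportional to the comoving volume inside the FRW light cone, which tends to infinity.

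*Case (i): flat.* Here $8\pi\rho_c=1/(3\tau^2)$, so the integrability condition fails. A causal geodesic that enters $u\ge\tau_0$ stays there and is future complete, as in FRW. One that does not enter has $r\ge x\to\infty$. By (2.14), $\ddot r$ is then eventually bounded above, so this takes infinite affine parameter.

*Case (ii): open.* For a constant $\gamma>0$ the scale factor $a$ and the fluid are given by

$$a^2=\gamma\sinh2\eta,\qquad \phi=\phi_\infty+\tfrac{\sqrt3}2\log\tanh\eta,\qquad 8\pi\rho=3\gamma^2/a^6.\tag{3.1}$$

Since $a\ge\tau$, Result A gives future completeness.

The same choices can be made in the past. Thus:

**Result B.** *Let $\rho_c$ follow an expanding flat or open stiff FRW law for $\tau\ge\tau_0$ and a contracting one for $\tau\le-\tau_0$, with any smooth positive interpolation. The spacetime is singularity free and is exactly FRW in $u\ge\tau_0$ and in $v\le-\tau_0$. Every fluid line passes from the contracting FRW region to the expanding one.*

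### 3.2 Fluid without symmetry

Fix a model of Result B that is open at both ends. We call it the reference model and mark its fields by a subscript $0$. Let $\Sigma$ be its surface $t=0$, and fix any $b>0$. Consider smooth Cauchy data for (2.1) on $\Sigma$ that satisfy the constraints and equal the reference data for $x\ge b$. We assume them sufficiently close to the reference data in $C^j$, for a fixed large $j$. It is enough to treat the future.

We use two standard facts [21].

- Smooth data for (2.1) satisfying the constraints have a local development, unique up to isometry.
- Suppose a quasilinear wave system has a smooth solution on a closed finite time slab with spacelike slices, and the solution is constant outside a compact set. Then any smooth change of its data in a fixed compact set, small enough in a high $C^j$ norm, gives a smooth solution on the same slab, arbitrarily close in $C^2$. This is Cauchy stability.

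*Conformal equations.* With $\phi_\infty=f(+\infty)$ define

$$y=(\phi_\infty-\phi)/\sqrt3,\quad \omega=\sinh y,\quad \Theta=\tanh y,\quad F=\Theta(1-\Theta^2),\quad \hat g=\omega^2g.\tag{3.2}$$

From here on $\nabla$ and index operations refer to $\hat g$. Let $2L_{ab}$ be its Ricci tensor and $\omega W_{abcd}$ its Weyl tensor, and let $s=\frac14\nabla^a\nabla_a\Theta$. Part (b) of the Appendix shows that $L$ is trace free and

$$\nabla_a\nabla_b\Theta=-FL_{ab}+s\hat g_{ab},\qquad \nabla^a\Theta\nabla_a\Theta=2\Theta s,\qquad \nabla_as=-(1-\Theta^2)L_{ab}\nabla^b\Theta.\tag{3.3}$$

It follows that

$$8\pi\rho=-6s\,\Theta^3(1-\Theta^2)^{-3}.\tag{3.4}$$

So where $\Theta>0$ the field is a fluid exactly when $s<0$.

Let $\mathring\nabla$ be the connection of $\hat g_0$, and impose the wave map gauge $\hat g^{ab}(\hat\Gamma-\hat\Gamma_0)^c{}_{ab}=0$. The Appendix also shows that $\mathcal U=(\hat g,\Theta,s,L,W)$ obeys

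$$\hat g^{ab}\mathring\nabla_a\mathring\nabla_b\,\mathcal U=\mathcal F(\,\cdot\,,\mathcal U,\mathring\nabla\mathcal U),\tag{3.5}$$

where $\mathcal F$ is smooth for $|\Theta|<1$, including $\Theta=0$. We call a solution of (3.5) *genuine* near a point if it arises there from a solution of (2.1) in this gauge.

*The reference model at infinity.* In the FRW region (3.1) gives $\Theta_0=e^{-2\eta}$ and $\omega^2a^2=\frac\gamma2e^{-2\eta}$. Choose $\tau_1>\max(\tau_0,b+3)$, a sufficiently negative $T_0$, and an increasing diffeomorphism $\zeta:\mathbb R\to(-\infty,0)$ with

$$\zeta(\tau)=\tau+T_0\quad(|\tau|\le b+2),\qquad \zeta(\tau)=-\sqrt{\gamma/2}\;e^{-\eta(\tau)}\quad(\tau\ge\tau_1).$$

Put $U=\zeta(u)$ and $V=\zeta(v)$. Introduce Cartesian coordinates $(T,X)$ by $T=(U+V)/2$ and $|X|=(V-U)/2$. For $u\ge\tau_1$ we find

$$\hat g_0=-dT^2+dX^2,\qquad \Theta_0=\frac2\gamma(T^2-|X|^2),\qquad s_0=-\frac4\gamma.\tag{3.6}$$

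These expressions extend through null infinity $V=0$ and through the origin.

To extend the rest of null infinity, work in $(u,V)$ on a strip $u_1\le u\le\tau_1+1$, with $u_1$ arbitrary and $V$ near $0$. Set

$$z=1/r,\qquad \psi=r(\phi_\infty-\phi),\qquad \beta=r\phi_u,\qquad \Lambda=-z_V,\qquad \Pi=\psi_V.$$

With $\mu=2mz$, the spherical equations give

$$\begin{aligned}
&z_u=\nu z^2,\qquad \psi_u=-\nu z\psi-\beta,\qquad m_u=-\frac{(1-\mu)\beta^2}{2\nu},\\
&\Lambda_u=\nu z\Lambda\Big(2-\frac{\mu}{1-\mu}\Big),\qquad \Pi_u=-\frac{\mu\nu\Lambda\psi}{1-\mu},\\
&\nu_V=\frac{2m\nu\Lambda}{1-\mu},\qquad \beta_V=\nu(\Lambda\psi-z\Pi).
\end{aligned}\tag{3.7}$$

This semilinear system is regular at $z=0$. Its data on $u=\tau_1+1$, read off from (3.6), are smooth across $V=0$. As $V\to0^-$, (2.10) and (2.11) bound $z$, $\beta$, $\nu^{\pm1}$ and $(1-\mu)^{\pm1}$. The $u$-equations then bound $m$, $\psi$, $\Lambda^{\pm1}$ and $\Pi$. So the solution continues smoothly to small positive $V$.

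For $u\ge\tau_1$ the continuation agrees with (3.6) by uniqueness. The errors in the relations $\Lambda=-z_V$, $\Pi=\psi_V$ and in the $m_V$ equation satisfy, in turn, linear homogeneous equations in $u$. They vanish on $u=\tau_1+1$, so (2.1) holds for $V>0$ as well.

On $V=0$ we have $z=0$ and $\Lambda>0$. Also $\beta>0$ by (2.9), and hence $\psi>0$. The coefficients $(\omega r)^2$ and $4(\omega r)^2\Lambda\nu/(1-\mu)$ of $\hat g_0$ are therefore smooth and positive. Moreover

$$n^2=z^3(1-\mu)B\,(\psi-z\Pi/\Lambda).\tag{3.8}$$

Comparison with (3.4) gives $s_0<0$ on $V=0$. The tensor $W_0$ is smooth, because its one scalar is proportional to $\omega^{-3}(mz^3-n^2/6)$.

Consequently, for small $\delta>0$, $\mathcal U_0$ solves (3.5) near the compact set

$$\mathcal K=\{T\ge T_0,\ \ U\ge T_0-b-1,\ \ V\le\delta\}.$$

On $\mathcal K$ we have $s_0<0$ and $|\Theta_0|<1$. The function $\Theta_0$ has the sign of $UV$, and the origin is its only critical point. The base $T=T_0$ of $\mathcal K$ is the ball $x\le b+1$ in $\Sigma$.

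*The perturbed solution.* Extend $\mathcal U_0$ to the slab $T_0\le T\le\delta$ by cutting off outside $\mathcal K$, keeping $\hat g_0$ in spherical double null form. The extension solves (3.5) with an added smooth source that vanishes on $\mathcal K$. We keep this source fixed.

Take the local development of the perturbed data. Put it in wave map gauge, with the reference lapse and shift on $\Sigma$. This gives data for $\mathcal U$ that are close to those of $\mathcal U_0$ and equal to them for $|X|\ge b$. Cauchy stability gives a solution $\mathcal U$ on $\mathcal K$ that is $C^2$ close to $\mathcal U_0$. By uniqueness in domains of dependence, it is genuine near the base and equals $\mathcal U_0$ for $u\le-b$. In particular

$$s<0\quad\text{on }\mathcal K.\tag{3.9}$$

The function $\Theta$ has exactly one critical point $i$ in $\mathcal K$, close to the origin. On the slice $T=T(i)$ it is strictly concave, with maximum at $i$. Let $c=\max(\Theta(i),0)$ and

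$$\mathcal P=\{q\in\mathcal K:\ T(q)<T(i),\ \Theta(q)>c\}.$$

The closure of $\mathcal P$ avoids $V=\delta$, because $\Theta<0$ there when $T\le T(i)$. For $c'>c$ the set $\mathcal P\cap\{\Theta\ge c'\}$ is compact.

We claim that $\mathcal U$ is genuine on $\mathcal P$. If not, compactness gives a point $q$ that maximises $\Theta$ among the points near which it is not genuine. This point is interior to $\mathcal K$, and $d\Theta(q)\ne0$. The solution is genuine on the side $\Theta>\Theta(q)$ of the level surface through $q$. By continuity, (3.3) and (3.9), that surface is spacelike.

Continue the solution of (2.1) across the surface by local existence. Continue the gauge by solving the wave map equation, which is a semilinear wave equation. The result is a genuine solution of (3.5) near $q$ that agrees with $\mathcal U$ on one side. By uniqueness it equals $\mathcal U$ near $q$, a contradiction.

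Next, $\Theta(i)=0$. If $\Theta(i)\ge0$, then $i\in\overline{\mathcal P}$ because $\partial_T^2\Theta>0$ there. The middle equation of (3.3) then forces $\Theta(i)=0$. If $\Theta(i)<0$, then $T$ attains its maximum on $\overline{\mathcal P}$ at an interior point of $\mathcal K$ with $T<T(i)$. At that point $\Theta=0$ and $d\Theta$ is a nonzero multiple of $dT$. So $d\Theta$ is timelike, contradicting the same equation.

Thus $c=0$, and $g=\omega^{-2}\hat g$ describes a stiff fluid with $\rho>0$ throughout $\mathcal P$. On each component of $\mathcal P$ the maximum of $\Theta$ lies on the base or on $u=-b-1$. It follows that $\Theta$ decreases to the future, as in the reference model.

Join $\mathcal P$ to the part $t\ge0$, $u<-b$ of the reference model along their overlap. A past inextendible causal curve either enters that part, or stays in a compact subset of $\mathcal P$ and ends on the base. So the union is a globally hyperbolic future development of the perturbed data.

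*Geodesics.* A causal geodesic remaining in $u<-b$ is future complete by Result A. Any other eventually stays in $\mathcal P$. Let $\ell$ be its affine parameter and $k_a=g_{ab}\dot x^b$, so that $\omega^2\hat g^{ab}k_ak_b=-\epsilon$ with $\epsilon=0$ or $1$. In the coordinates $(T,X)$,

$$\dot x^a=\omega^2\hat g^{ab}k_b,\qquad \dot k_a=-\tfrac12\omega^2\,\partial_a\hat g^{bc}\,k_bk_c+\epsilon\,\partial_a\omega/\omega.$$

Both $\partial_T$ and $dT$ are uniformly timelike for $\hat g$ on $\mathcal K$. Put $e=-\omega k_T>0$, and let $C$ denote constants. Then $\omega|k|\le Ce$, and both $\dot T$ and $|\dot x|$ are comparable to $\omega e$. Using $\dot\omega\le0$ we get

$$\dot e\le Ce\,\dot T+C,\qquad |(\log\omega)^{\cdot}|\le Ce.$$

Since $T$ has bounded range, $e\le C(1+\ell)$. On a finite interval of $\ell$, therefore, $\omega$ stays away from zero and $k$ stays bounded. The geodesic can be continued, so it is complete.

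*Curvature and kinematics.* Put $\hat n=(-2s\Theta)^{1/2}$ and $\hat u=\nabla\Theta/\hat n$, so that ${\bf u}=\omega\hat u$. A $\hat g$-orthonormal frame containing $\hat u$ has coordinate components $O(\Theta^{-1/2})$. The comoving Weyl components of $g$ are $\omega^3$ times those of $W$ in such a frame. They are therefore bounded, and so is $\rho$ by (3.4).

From (3.3) and the conformal transformation laws, the expansion and the frame components of the shear are

$$\theta=\frac\omega{\hat n}\,\mathcal E,\qquad \mathcal E=-3s\,\frac{1+\Theta^2}{1-\Theta^2}+\frac{1-\Theta^2}{2s}L(\nabla\Theta,\nabla\Theta),\qquad \sigma_{ij}=-\frac{\omega F}{\hat n}L_{\langle ij\rangle}.\tag{3.10}$$

The brackets denote the spatial trace free part.

By §3.1 no fluid line stays in $u<-b$. In $\mathcal P$ parametrise a line by $dx^a/d\xi=\nabla^a\Theta$. Then $d\Theta/d\xi=2s\Theta$, so the line exists for all $\xi\ge0$ and $\Theta$ decays exponentially. Being causal, it has finite coordinate length. It therefore converges to the critical point $i$. For the Euclidean norm of $d\Theta$, the first equation of (3.3) gives

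$$\frac d{d\xi}\log\frac{|d\Theta|}{\Theta^{1/2}}\le C\Theta+C\Big|\frac{dx}{d\xi}\Big|.$$

The right side is integrable, so the comoving frame is bounded along each line.

Let $\tau$ now denote proper time on the line. From $d\Theta/d\tau=-\omega\hat n$ we obtain $\tau^2\Theta\to2/|s(i)|$. The acceleration $\dot{\bf u}$ is minus the spatial gradient of $\log n$, which is $O(\Theta^{3/2})$ by (3.3) and (3.4). Together with (3.10) this gives

$$\tau\theta\to3,\qquad 8\pi\rho\,\tau^6\to\frac{48}{s(i)^2},\qquad \frac\sigma\theta,\ \frac{|\dot{\bf u}|}\theta=O(\tau^{-2}),\qquad \frac{|{\rm Weyl}|}{\theta^2}=O(\tau^{-4}).\tag{3.11}$$

The limits are those of the open model (3.1) with $\gamma=4/|s(i)|$. This constant is the same on all fluid lines.

*Absence of Killing vectors.* Take $\rho_c$ even, with $\rho_c''(0)<0$. By uniqueness the reference model is time symmetric, so $\Sigma$ is totally geodesic and $\phi$ is constant on it. For data of this kind the constraints reduce to $R(h)=2n^2$, where $R(h)$ is the scalar curvature of the metric $h$ of $\Sigma$. We may therefore choose $h$ *freely* near $h_0$, with $h=h_0$ for $x\ge b$, and set $n=\sqrt{R(h)/2}$. Then $\theta=0$ on $\Sigma$. At the centre ${\bf u}(\theta)>0$, since its reference value is $-\rho_c''(0)/(2\rho_c(0))$.

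A Killing vector $K$ preserves $R_{ab}=2\phi_{,a}\phi_{,b}$. It therefore preserves $d\phi$ and $\theta$, and $K(\phi)$ is constant. The equation $K(\theta)=0$ makes $K$ tangent to $\Sigma$ at the centre, so $K(\phi)=0$. Thus $K$ restricts to a Killing vector of $h$.

For an open and dense set of these $h$, the three Ricci eigenvalues of $h$ are distinct and have independent differentials at some point. To see density, perturb $h$ by cut off quadratic and cubic polynomials in normal coordinates. This varies the Ricci tensor and its first derivative at the point freely, subject only to the contracted Bianchi identity. In an eigenframe the differentials of the eigenvalues are the derivatives of the diagonal components. The identity can be met by adjusting those of the off-diagonal components.

For such $h$ the vector $K$ annihilates three independent functions, so it vanishes on an open subset of $\Sigma$. By Killing's equation its first derivative vanishes there too, and hence $K=0$. We have proved:

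**Result C.** *Let a model of Result B be open at both ends. All sufficiently small smooth perturbations of its data for (2.1), supported in a given ball and satisfying the constraints, develop into singularity free spacetimes with $p=\rho>0$ everywhere. Every fluid line is complete and obeys (3.11), with the time reversed statement in the past. If $\rho_c$ is even and $\rho_c''(0)<0$, an open and dense set of the time symmetric perturbations admits no Killing vector.*

### 3.3 Fluid expanding everywhere

So far each fluid line expands from some time onwards. Senovilla's solution has the further property of expanding on a whole Cauchy surface. We now obtain this too. Let $\rho_c$ follow (3.1) and its time reverse for $|\tau|\ge1$, and require

$$f'(\tau)\le20\gamma(1+|\tau|)^{-3}\quad\text{for all }\tau.\tag{3.12}$$

This is possible because $a\ge\tau$, and it is compatible with an even $\rho_c$ having $\rho_c''(0)<0$. We take $\gamma$ small. Constants $C$ below are independent of $\gamma$.

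Put $D=\nu^{-1}\partial_u$. In the reference model ${\bf u}=\frac n2(\phi_u^{-1}\partial_u+\phi_v^{-1}\partial_v)$, so (3.7) and (3.8) give

$$\theta=\frac n{4z}\Big(\frac4\psi-\frac{DB}{B^2}+O(z)\Big).\tag{3.13}$$

Hence $\mathcal E_0>0$ at a point of $V=0$ exactly when $\psi\,DB<4B^2$. For $u\ge1$, and at the origin, we already have $\mathcal E_0=-3s_0>0$.

For $u\le1$ let $w=B-\phi$. Eqs. (2.4)–(2.7) give

$$w_v=-\kappa B,\qquad [\partial_v,D]=-\kappa D,\qquad D\kappa=\frac{\kappa(2-B^2)}r-\frac{\lambda B^2}{r^2}.$$

Since $DB=Dw+B/r$, it follows that

$$(Dw)_v=-2\kappa\,Dw-\frac{\kappa B(3-B^2)}r+\frac{\lambda B^3}{r^2}.$$

At the centre $Dw=-2f'<0$. Also $B\le20\gamma<\sqrt3$ by (2.10). So on $V=0$,

$$DB\le\int_0^\infty B^3r^{-2}\,dr,$$

where the integral is along the outgoing cone.

If $r\le(2-u)/4$, then $v\le u+2r\le1+u/2$. Thus (2.12) and (3.12) give $B\le C\gamma\min\{1,r/(2-u)\}$, and so $DB\le C\gamma^3/(2-u)$ on $V=0$. On $V=0$ we also have $\psi\le C\gamma$ at $u=1$, by (3.1), and $\psi_u=-\nu B$. So $\psi\le C\gamma(2-u)$. Finally (2.9) and (3.1) give $2\nu B\ge\phi_\infty-f(1)\ge\gamma/C$ there. Therefore $\psi\,DB\le C\gamma^4<4B^2$ for small $\gamma$.

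Thus $\mathcal E_0>0$ on all of $V=0$. For a small perturbation it follows that $\theta>0$ in $\mathcal P\cap\{\Theta\le\Theta_1\}$, for some $\Theta_1>0$. In $u<-b$ the solution is unchanged, and $\theta>0$ for large $v$, locally uniformly in $u$.

Take $\Theta_1$ small, and continue the spacelike surface $\Theta=\Theta_1$ outwards as $v=v_*(u)$. Choose $v_*'<0$, with $v_*>-u$ growing fast enough as $u\to-\infty$ that $\theta>0$ for $v\ge v_*$. This surface lies to the future of $\Sigma$. It is a Cauchy surface, because on each future inextendible causal curve either $\Theta\to0$ in $\mathcal P$, or $v\to\infty$ in $u<-b$. The past is treated in the same way. Thus:

**Result D.** *Under (3.12) with $\gamma$ small, the reference model and its small perturbations have $\theta>0$ everywhere on and to the future of one spacelike Cauchy surface. They have $\theta<0$ everywhere on and to the past of another. This includes models with no Killing vector.*

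## IV. Discussion

For a stiff perfect fluid, freedom from singularities requires neither cylindrical symmetry nor any other. It is also compatible with isotropisation. The connection with the open FRW model proposed in [5] was a correspondence between forms of the metric. Here the open FRW model is the actual late time state, exactly in Result B and asymptotically in Result C.

There is no conflict with the singularity theorems. By (2.11) no symmetry sphere is trapped. By (2.7) and (2.10), $8\pi\rho\le\Delta^2/(4r^2)$, so for bounded $f$ the density falls off in space, in keeping with the averaging theorem in [10]. The total mass is nevertheless infinite. In the open models (3.7) shows that the mass at null infinity grows at least linearly as $u\to-\infty$. These models therefore lie outside the asymptotically flat class of [13,14].

The results have limits. The metrics are not given in closed form outside the FRW regions. Stability is proved for the open models, under irrotational perturbations of compact support. We have not shown that $\theta$ changes sign only once on each fluid line.

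The method also relies on $p=\rho$. For $p=w\rho$ the flat FRW model has past trapped spheres at $\chi>(1+3w)\eta/2$. If $0\le w<1/3$, some of them lie in the future of any given event. Penrose's theorem [1] then excludes an analogue of Case (i) with a non-compact Cauchy surface. We do not know whether one exists for $1/3\le w<1$.

## Appendix

**(a) Existence near the centre.** The equations are invariant under a common translation of $u$ and $v$, under a common scaling of $(u,v,r,m)$, and under adding a constant to $\phi$. Given $j\ge2$, we may therefore work on the square $|u|,|v|\le1$ with $f$ as small as we please in $C^{j+1}$. We allow both signs of $x$.

The unknowns are $R=r/x$ and $\Psi=r\phi/x$, close to $(1,0)$ in $C^{j+1}$. The first equation of (2.6) is linear in $m$. Its solution vanishing at the centre is $m=x^3M$, where

$$M=\int_0^1\alpha^2\Big(\frac{R^2\phi_v^2}\lambda\Big)(u,v_\alpha)\,\exp\Big(-\int_{v_\alpha}^v\frac{r\phi_v^2}\lambda\,dv'\Big)d\alpha,\qquad v_\alpha=u+\alpha(v-u).$$

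Eqs. (2.4) and (2.5) become $r_{uv}=-qr$ and $(r\phi)_{uv}=-q\,r\phi$, with

$$q=\frac{2M\lambda\nu}{R^3(1-2x^2M/R)}.$$

The map $(R,\Psi)\mapsto q$ is smooth from $C^{j+1}$ to $C^j$. It vanishes to second order at $(1,0)$.

For a function $h$ put

$$I=\int_u^vdv'\int_u^{v'}du'\,(xh)(u',v'),\qquad \mathcal Th=I/x.$$

Then $I_{uv}=-xh$. Rescaling the domains of integration gives $I=x^3h_0$, $I_u=x^2h_1$ and $I_v=x^2h_2$. The $h_k$ are averages of $h$ with fixed weights, and so are bounded in $C^j$ by $h$. Since

$$(\mathcal Th)_u=x(h_1+h_0/2),\qquad(\mathcal Th)_v=x(h_2-h_0/2),$$

the operator $\mathcal T$ is bounded from $C^j$ to $C^{j+1}$.

Let $\bar f$ be the mean of $f$ between $u$ and $v$. The problem with data (2.8) is

$$R=1+\mathcal T(qR),\qquad \Psi=\bar f+\mathcal T(q\Psi).$$

For small $f$ the right side is a contraction on a small ball, which gives existence. Any regular solution lies in this ball after rescaling, which gives uniqueness.

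It remains to check the second equation of (2.6). Differentiating the first gives

$$m_{uv}=-A\phi_vm_u-(1-\mu)r\phi_u\phi_v.$$

The first identity in (2.7) uses only equations already solved. With it and (2.5), the quantity $Z=m_u+(1-\mu)r^2\phi_u^2/(2\nu)$ satisfies $Z_v=-A\phi_vZ$. It vanishes at the centre, and hence everywhere.

The full system is invariant under $u\leftrightarrow v$, $r\to-r$, $m\to-m$. By uniqueness $R$, $\phi$ and $\Omega$ are even in $x$. As $j$ is arbitrary and regularity propagates outwards by §II, they are smooth. They are therefore smooth functions of $(t,x^2)$, with $\Omega=R=1$ at $x=0$. In Cartesian coordinates with $|{\bf x}|=x$ the metric is

$$ds^2=-\Omega^2dt^2+R^2d{\bf x}^2+\frac{\Omega^2-R^2}{x^2}({\bf x}\cdot d{\bf x})^2,$$

which is smooth at the centre.

**(b) The conformal equations.** In terms of $y$, eqs. (2.1) read ${\rm Ric}(g)=6\,dy\otimes dy$ and $\Box_gy=0$. The scalar curvature of $\hat g$ is $\omega^{-3}(R(g)\,\omega-6\Box_g\omega)=0$. Up to multiples of $\hat g$,

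$$6\,dy\otimes dy={\rm Ric}(g)=2L+2\omega^{-1}\nabla\nabla\omega.$$

Inserting $\nabla\nabla\Theta=(1-\Theta^2)(\nabla\nabla y-2\Theta\,dy\otimes dy)$ gives the first equation of (3.3). The wave equation becomes $\nabla^a(\Theta^{-2}\nabla_a\Theta)=0$, which is the second. Its gradient is the third.

Write $\Theta_a=\nabla_a\Theta$, and set

$$Y_{abc}=\nabla_aL_{bc}-\nabla_bL_{ac},\qquad N_{abc}=3(\Theta_aL_{bc}-\Theta_bL_{ac})+(L_{ad}\hat g_{bc}-L_{bd}\hat g_{ac})\Theta^d.$$

Our curvature convention is $[\nabla_a,\nabla_b]\Theta_c=\hat R_{abcd}\Theta^d$, so that

$$\hat R_{abcd}=\omega W_{abcd}+\hat g_{ac}L_{bd}-\hat g_{ad}L_{bc}-\hat g_{bc}L_{ad}+\hat g_{bd}L_{ac}.\tag{A.1}$$

The curl of the first equation of (3.3) is $FY_{abc}=-\omega W_{abcd}\Theta^d+\Theta^2N_{abc}$. The Bianchi identity is $\nabla^d(\omega W_{abcd})=-Y_{abc}$. Since $d\log\omega=d\Theta/F$, we obtain

$$Y_{abc}=-\frac{W_{abcd}\Theta^d}{(1-\Theta^2)^{3/2}}+\frac{\Theta N_{abc}}{1-\Theta^2},\qquad \nabla^dW_{abcd}=-\frac{N_{abc}}{(1-\Theta^2)^{1/2}}.\tag{A.2}$$

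No negative power of $\Theta$ occurs.

Wave equations follow as in the vacuum case [22].

1. For $\Theta$ we have $\nabla^a\nabla_a\Theta=4s$.
2. For $s$, take the divergence of the third equation of (3.3).
3. For $L$, apply $\nabla^a$ to the first equation of (A.2), commute derivatives and use $\nabla^aL_{ac}=0$.
4. For $W$, note that in four dimensions $\nabla_{[e}W_{ab]cd}$ is a linear algebraic function of the divergence of $W$. Substitute the second equation of (A.2), apply $\nabla^e$ and commute derivatives.
5. For $\hat g$, write ${\rm Ric}(\hat g)=2L$ in wave map gauge.

In each step $\nabla\nabla\Theta$ is replaced using (3.3) and the curvature using (A.1). The right sides then contain at most first derivatives of $\mathcal U$.

Finally let $S=\hat\Gamma-\hat\Gamma_0$. Expressing $\nabla^a\nabla_a$ on tensors through $\mathring\nabla$ produces second derivatives of $\hat g$ only in the combination $\hat g^{ab}\mathring\nabla_aS^c{}_{bd}$. By the formula for the difference of two curvature tensors, this equals $\mathring\nabla_d(\hat g^{ab}S^c{}_{ab})$ plus terms in $L$, the curvature of $\hat g_0$, and first derivatives of $\hat g$. The first term vanishes by the gauge condition. This proves (3.5).
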